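# Complete bipartite graphs are extremal for Hamiltonicity under every exchangeable perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any random graph on $n$ vertices whose law is invariant under relabelling. We prove that if $K_{k,n-k}\cup G$ is likely to be Hamiltonian, then so is $H\cup G$ for every graph $H$ of minimum degree at least $k+k^{0.996}$. The only assumption on $k\le n/2$ is that it is large. We deduce the optimal constant in the Bohman–Frieze–Martin theorem at every density. We also obtain the sharp thresholds for random geometric perturbations and for random factors. This proves conjectures of Espuny Díaz and of Espuny Díaz and Razafindravola.

## 1. Introduction

Let $H$ be a graph on $V=[n]$ with minimum degree $\delta(H)\ge k=\alpha n$, and let $G$ be a random graph on $V$. When is $H\cup G$ Hamiltonian with high probability (whp)?

Suppose that $G$ increases with a parameter $\lambda$. We call $\lambda^*$ the *sharp threshold for degree $k$* if the following holds for every fixed $\eta>0$. When $\lambda\ge(1+\eta)\lambda^*$, the union is whp Hamiltonian for every such $H$. When $\lambda\le(1-\eta)\lambda^*$, it is whp not Hamiltonian for some such $H$.

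### Previous results

**Binomial perturbations.** Bohman, Frieze and Martin [2] proved that $G(n,C(\alpha)/n)$ suffices. Ma and Yan [11], improving on [9], showed that the sharp threshold is $np=\log(1/\alpha)$ when $\alpha\to0$ and $k\to\infty$. Espuny Díaz and Razafindravola [8] found it when $\alpha\to1/2$. They proposed that $K_{k,n-k}$ is extremal for all $k$, and conjectured an explicit sharp threshold for perfect matchings. The sharp threshold for Hamiltonicity at fixed $\alpha\in(0,1/2)$ is recorded as open in [11].

**Geometric perturbations.** The graph $G^d(n,r)$ has $n$ independent uniform points of $[0,1]^d$ as vertices, two being adjacent when their Euclidean distance is at most $r$. Espuny Díaz [5] proved that $nr^d\ge C(d,\alpha)$ suffices for fixed $\alpha$; see [7] for powers of cycles. He conjectured that $nr^d\ge C(d)\log(1/\alpha)$ suffices for every $\alpha=\alpha(n)$.

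**Random factors.** Espuny Díaz and Girão [6] showed that the critical $\alpha$ for a random perfect matching is $\sqrt2-1$. Draganić and Keevash [4] treated random 2-factors, where the critical degree has order $\sqrt{n\log n}$. Mao, Yuan and Zhou [12] settled random clique factors. For factors of a general connected graph they gave an upper and a lower bound.

In all these results the lower bound comes from $K_{k,n-k}$, while the upper bound uses the particular model.

### New results

Call $G$ *exchangeable* if its law is invariant under all permutations of $V$.

**Theorem 1.** *Let $k$ be sufficiently large and $n\ge2k$. For every exchangeable random graph $G$ on $[n]$ and every graph $H$ on $[n]$ with $\delta(H)\ge k+k^{0.996}$,*
$$\mathbb P(H\cup G\text{ is Hamiltonian})\ \ge\ (1-k^{-0.004})\,\mathbb P(K_{k,n-k}\cup G\text{ is Hamiltonian}).$$
*If $n$ is even and $k\ge n^{0.91}$, the same inequality holds for the property of having a perfect matching.*

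The exponents are not optimised, but some slack in the degree is necessary. For example, let $H$ consist of two disjoint copies of $K_{k+1}$, and let $G$ be a spanning star with a random centre. Then $H\cup G$ has a cut vertex, while $K_{k,k+2}\cup G$ is Hamiltonian with probability greater than $1/2$.

Let $\operatorname{pc}(G)$ be the least number of vertex-disjoint paths covering $G$, where single vertices count as paths. Write $G[n-k]$ for the subgraph induced on $\{1,\dots,n-k\}$. For $2\le k\le n/2$,
$$\mathbb P(K_{k,n-k}\cup G\text{ is Hamiltonian})=\mathbb P\big(\operatorname{pc}(G[n-k])\le k\big).\tag{1}$$
Indeed, deleting the class of size $k$ from a Hamilton cycle leaves at most $k$ paths. Conversely, at most $k$ paths covering the other class can be split into exactly $k$ paths and then joined into a Hamilton cycle. So Theorem 1 reduces the perturbation problem to a question about $G$ alone.

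For the binomial model, define
$$\phi_1(\lambda)=\max_{0\le y\le\lambda}\Big\{(1+y)e^{-y}+e^{-x}-1\Big\},\qquad\text{where }x=\lambda e^{-y},$$
$$\phi_2(\lambda)=\max_{0\le y\le\lambda}\Big\{\big(1+y+\tfrac{y^2}2\big)e^{-y}+\big(1+\tfrac x2\big)e^{-x}-1\Big\},\qquad\text{where }x=\lambda(1+y)e^{-y}.$$
Both are decreasing bijections from $(0,\infty)$ to $(0,1)$.

**Theorem 2.** *Fix $\alpha\in(0,1/2)$. For $G=G(n,\lambda/n)$, the sharp threshold for degree $\alpha n$ is*
$$\lambda^*=\frac1{1-\alpha}\,\phi_2^{-1}\Big(\frac{\alpha}{1-\alpha}\Big).$$
*For perfect matchings, with $n$ even, the same holds with $\phi_1$ in place of $\phi_2$, as conjectured in [8].*

**Theorem 3.** *Fix $d\ge1$. Let $G=G^d(n,r)$ and $\lambda=\theta_dnr^d$, where $\theta_d$ is the volume of the unit ball.*

*(a) For fixed $\lambda$, the ratio $\operatorname{pc}(G)/n$ converges in probability to a constant $\psi_d(\lambda)$. The function $\psi_d$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$, and $\psi_1(\lambda)=e^{-\lambda/2}$. For fixed $\alpha\in(0,1/2)$, the sharp threshold for degree $\alpha n$ is $\frac1{1-\alpha}\psi_d^{-1}\big(\frac\alpha{1-\alpha}\big)$.*

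*(b) If $k\to\infty$ and $k=o(n)$, the sharp threshold for degree $k$ is $2\log(n/k)$ for $d=1$. For $d\ge2$ it is*
$$\lambda^*=\max_{0\le j<d}\,2^j\log\big(n^{1-j/d}/k\big).$$

*(c) The conjecture of [5] holds. That is, there is $C=C(d)$ such that, for every $\alpha=\alpha(n)\in(0,1/2)$, if $\delta(H)\ge\alpha n$ and $nr^d\ge C\log(1/\alpha)$, then $H\cup G$ is whp Hamiltonian.*

**Theorem 4.** *Let $G$ be a uniformly random copy of an arbitrary $n$-vertex graph, and let $k^*$ be the least $k$ with $\mathbb E\operatorname{pc}(G[n-k])\le k$. Fix $\eta>0$. If $\delta(H)\ge k^*+\eta n$, then $H\cup G$ is whp Hamiltonian. If $2\le k\le k^*-\eta n$, then $K_{k,n-k}\cup G$ is whp not Hamiltonian.*

In particular, for a random $J$-factor with $J$ a fixed connected graph, the critical $\alpha$ is the root of
$$\sum_{S\subseteq V(J)}\alpha^{|S|}(1-\alpha)^{|V(J)|-|S|}\operatorname{pc}(J-S)=\alpha|V(J)|.$$
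This root is the lower bound of [12], which is therefore always tight.

**Idea of the proof.** By exchangeability, we may choose any $k$-set $A$ in advance to play the role of the small class of $K_{k,n-k}$. The paths covering $G-A$ then lie in uniformly random position. A fixed-point equation tells us how to choose $A$ so that many path ends can be matched directly to it. In the dense case we finish by absorption. In the sparse case we move the remaining ends by Pósa rotations [14]. The idea of rotating inside a partly exposed random permutation comes from [4]. Absorbing paths into random edges is standard; see for example [6].

## 2. Reduction to a random linear forest

In Sections 2–5, $k$ is large, implicit constants are absolute, and "neighbour" refers to $H$. Put
$$\varepsilon=k^{-1/200},\qquad s=\lceil\varepsilon k\rceil,\qquad\rho=\frac k{n-k}\le1.$$
Note that $k^{3/4}=\varepsilon^{50}k$. By Dirac's theorem we may assume that
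$$k+4s\le\delta(H)<n/2.$$
A *linear forest* is a vertex-disjoint union of paths.

**Proposition 5.** *There is a $k$-set $A\subseteq V$ with the following property. Let $F_0$ be any linear forest with $n-k$ vertices and $k$ components, and let $\pi:V(F_0)\to V\setminus A$ be a uniformly random bijection. Then $H\cup\pi(F_0)$ is Hamiltonian with probability $1-O(\varepsilon)$.*

This implies the first assertion of Theorem 1. Let $\pi:[n-k]\to V\setminus A$ be a uniform bijection independent of $G$. By exchangeability, $G-A$ has the law of $\pi(G[n-k])$. If $\operatorname{pc}(G[n-k])\le k$, then $G[n-k]$ has a spanning linear forest with exactly $k$ components. Now condition on $G$, and apply Proposition 5 and (1).

Given $A$, $F_0$ and $\pi$, let $F$ be $\pi(F_0)$ together with the vertices of $A$ as isolated vertices. In a linear forest, a vertex of degree $i$ carries $2-i$ *stubs*. An *extension* of $F$ is a linear forest obtained from $F$ by adding edges of $H$ between $A$ and $V\setminus A$. An extension with $j$ components has $j$ stubs in $A$ and $j$ stubs outside $A$, and $j\le2k$.

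## 3. Matching path ends directly

**Lemma 6.** *Let $X\subseteq V$, and let $p:X\times V\to[0,1/(k+s)]$ be supported on edges of $H$. Let $L$ be the set of $y$ with $p(x,y)>0$ for some $x$. Suppose that*
$$\sum_yp(x,y)=1\quad(x\in X),\qquad\sum_xp(x,y)\ge\varepsilon^{42}n/k\quad(y\in L).$$
*Then there is $A_1\subseteq L$ with $k|X|/n-O(k^{3/4})\le|A_1|\le k$ and the following property. For every $k$-set $A\supseteq A_1$ and every $F_0$, there is an extension $\Phi$ of $F$ whose expected number of stubs in $A_1\cup(X\setminus A)$ is*
$$O\big(k^{3/4}+\rho|A\setminus A_1|\big).$$
*The added edges depend only on the images under $\pi$ of the path ends of $F_0$.*

*Proof.* **A fixed point.** By Brouwer's theorem there is $a\in[0,1]^V$ with $a=\min(1,u)$, where
$$u(y)=\rho\sum_{x\in X}(1-a(x))p(x,y).$$
Let $\kappa=\sum_yu(y)=\rho\sum_{x\in X}(1-a(x))$. Then $u(y)\le\kappa/(k+s)$ for all $y$.

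If $\kappa>k$, then $a\ge(k/\kappa)u$. This gives $\sum_ya(y)\ge k$ and hence $\kappa\le\rho(n-k)=k$, a contradiction. Therefore $\kappa\le k$ and $a=u\le k/(k+s)$.

It follows that $\kappa\ge\rho(|X|-\kappa)$, that is, $\kappa\ge k|X|/n$. Also $1-a\ge\varepsilon/2$, so
$$a(y)\ge\varepsilon^{43}/2\ge k^{-1/4}\qquad(y\in L).$$
Outside $L$, the function $a$ vanishes.

**Rounding.** For disjoint sets $S,S'$, let $\operatorname{def}(S,S')$ be the number of vertices missed by a maximum matching of the bipartite graph $H[S,S']$. Adding or deleting one vertex changes it by at most one.

Put $\ell=\lceil k^{1/4}\rceil$. For $D\subseteq V$, define
$$\Delta(D)=\ell\cdot\mathbb E\operatorname{def}(S,D').$$
Here $S$ contains each vertex of $X\setminus D$ with probability $\rho/\ell$, and $D'$ contains each vertex of $D$ with probability $1/\ell$, all independently.

Now let $D$ itself be random, containing each $y$ independently with probability $a(y)$. Different vertices then join $S$, $D'$ or neither independently. For $x\in X$ and $y\in L$, put $w(x,y)=\ell p(x,y)/a(y)\le2k^{-1/2}$. Define loads
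$$\omega(x)=\sum_{y\in D'}w(x,y)\quad(x\in S),\qquad\omega(y)=\sum_{x\in S}w(x,y)\quad(y\in D').$$
Conditional on $v\in S$, or on $v\in D'$, the load $\omega(v)$ is a sum of independent terms in $[0,2k^{-1/2}]$. Its mean is $1$: in the first case because $\sum_yp(v,y)=1$, and in the second because $a=u$. Its variance is thus at most $2k^{-1/2}$. Since $\mathbb E|S|=\mathbb E|D'|=\kappa/\ell$, the sum $\Sigma=\sum_{v\in S\cup D'}|\omega(v)-1|$ has expectation $O(k^{3/4}/\ell)$.

The total weight between $S$ and $D'$ is at least $(|S|+|D'|-\Sigma)/2$. Removing weight at most $\Sigma$ makes every load at most $1$, which gives a fractional matching. In a bipartite graph the fractional and integral matching numbers agree, so $\operatorname{def}(S,D')\le3\Sigma$. Hence $\mathbb E\Delta(D)=O(k^{3/4})$.

We also have $\mathbb E\big||D|-\kappa\big|\le\sqrt k$. Fix $D\subseteq L$ with $\Delta(D)+\big||D|-\kappa\big|=O(k^{3/4})$. Obtain $A_1$ from $D$ by deleting $\max(0,|D|-k)$ vertices. Each deletion changes $\Delta$ by at most $2$. So $A_1$ has the required size, and $\Delta(A_1)=O(k^{3/4})$.

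**Layers.** Let $t=\lfloor k/\ell\rfloor$. Consider a binomial random subset of $V\setminus A_1$ with density $\rho/\ell$. We can turn it into a uniform $t$-subset $S^*$ of $V\setminus A$ by deleting its vertices in $A$, and then adding or deleting random vertices. The expected number of changes is at most $\rho|A\setminus A_1|/\ell+\sqrt{k/\ell}+1$. So if $A'$ is an independent binomial subset of $A_1$ with density $1/\ell$, then
$$\mathbb E\operatorname{def}(S^*\cap X,A')=O\big((k^{3/4}+\rho|A\setminus A_1|)/\ell\big).\tag{2}$$

Orient the paths of $F_0$. Split them into groups $\mathcal P_1,\dots,\mathcal P_\ell$ of $t$ paths each, with fewer than $\ell$ paths left over. Assign each vertex of $A_1$ independently and uniformly to one of $A^1,\dots,A^\ell$. Add to $F$ a maximum matching of $H$:

- between $A^i$ and the last vertices of $\pi(\mathcal P_i)$ that lie in $X$, for each $i\le\ell$;
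- between $A^i$ and the first vertices of $\pi(\mathcal P_{i+1})$ that lie in $X$, for each $i<\ell$.

Orient the new edges along the order $\mathcal P_1,A^1,\mathcal P_2,A^2,\dots$. All indegrees and outdegrees are at most one, and there is no directed cycle. So the result is an extension $\Phi$.

Estimate (2) applies to each of the $2\ell-1$ matchings. The only other stubs to be counted come from $\mathcal P_1$, $A^\ell$ and the leftover paths, and their expected number is $O(k/\ell+\ell)$. This gives the stated bound. By averaging, we may fix the partition of $A_1$. ∎

## 4. The dense case: $k\ge\varepsilon^{21}n$

In this case $n\le k^{1.105}$. Apply Lemma 6 with $X=V$ and $p(x,y)=1/\deg_H(x)$ on edges. Its hypothesis holds because $\sum_xp(x,y)\ge k/n\ge\varepsilon^{42}n/k$.

Let $A$ be any $k$-set containing $A_1$, so that $|A\setminus A_1|=O(k^{3/4})$. By Markov's inequality, with probability $1-O(\varepsilon)$ the extension $\Phi$ has at most $\varepsilon^{49}k$ components.

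The forest $F_0$ has $n-2k>8s$ edges. Fix a matching of $s$ of them and orient its edges. Call an edge $ww'$ of the image of this matching a *$(u,v)$-link* if $uw,vw'\in E(H)$. We allow $u=v$.

Expose the $s$ edges one at a time. Every vertex has at least $4s$ neighbours outside $A$, so each edge is a $(u,v)$-link with conditional probability at least $(2s/n)^2\ge4\varepsilon^{44}$. By Chernoff's bound and a union bound, with probability $1-O(\varepsilon)$,
$$\text{every ordered pair }(u,v)\text{ has at least }3\varepsilon^{45}k\text{ links.}\tag{3}$$

Assume both events hold. By deleting $O(n/\sqrt k)\le\varepsilon^{49}k$ edges, cut $\Phi$ into at most $2\varepsilon^{49}k$ paths, each with at most $\sqrt k$ vertices. Colour these paths red or blue at random. By Hoeffding's inequality, a given pair has fewer than $\varepsilon^{45}k/2$ links of some colour with probability $\exp(-\Omega(\varepsilon^{45}\sqrt k))=o(n^{-2})$. Fix a colouring in which this happens for no pair.

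Order the red paths cyclically. Join the last vertex $u$ of each to the first vertex $v$ of the next through an unused blue $(u,v)$-link. This produces a cycle. The vertices outside the cycle form at most $4\varepsilon^{49}k$ blue paths. Insert each of these, with ends $u$ and $v$ say, in place of an unused red $(u,v)$-link. There are always enough links, so we obtain a Hamilton cycle. This proves Proposition 5 in the dense case.

**Perfect matchings.** If $k\ge n^{0.91}$, we are in the dense case. For even $n$, the graph $K_{k,n-k}\cup G$ has a perfect matching exactly when $G$ has a matching inside the class of size $n-k$ that misses exactly $k$ vertices of that class.

As in Section 2, it therefore suffices to consider a random copy on $V\setminus A$ of a graph with $k$ isolated vertices and $(n-2k)/2>4s$ disjoint edges. Property (3) holds as before. Treat the isolated vertices as the $k$ paths in the proof of Lemma 6, and use only the first family of matchings. With probability $1-O(\varepsilon)$, this gives a matching that contains all the links and misses at most $\varepsilon^{49}k$ vertices of $V$.

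Pair up the missed vertices. For each pair $(u,v)$, replace an unused $(u,v)$-link $ww'$ by $uw$ and $vw'$. This proves the second assertion of Theorem 1.

## 5. The sparse case: $k<\varepsilon^{21}n$

### Step 1. A core of $H$

Put $\beta=\varepsilon^{15}$. For each vertex $x$, fix a set $N^+(x)$ of $k+4s$ neighbours. Start with $X=L=V$, and apply the following operations for as long as possible.

- Delete from $L$ a vertex that lies in $N^+(x)$ for fewer than $\beta n$ vertices $x\in X$.
- Delete from $X$ a vertex $x$ with $|N^+(x)\cap L|<k+s$. Record its *list* $R(x)=N^+(x)\setminus L$, using the current $L$.

At the end, let $U=V\setminus X$. Then
$$|R(x)|\ge3s\text{ for all }x\in U,\quad\text{and every vertex lies in fewer than }\beta n\text{ lists.}\tag{4}$$
The second claim holds because $y\in R(x)$ implies that $x$ was still in $X$ when $y$ left $L$.

For $x\in X$, let $p(x,\cdot)$ be uniform on $N^+(x)\cap L$. Then $\sum_xp(x,y)\ge\beta n/(2k)$ for $y\in L$, so Lemma 6 applies and gives $A_1\subseteq L$. (The sets $X$, $L$ and $A_1$ may be empty.) The number of vertices of $A$ still to be chosen is
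$$k_2:=k-|A_1|\le k|U|/n+O(k^{3/4}).$$

### Step 2. Choosing the rest of $A$

Choose $Z\subseteq V$ by including each vertex independently with probability $\varepsilon/4$. Call $x$ *typical* if $|N^+(x)\cap Z|\le s$. By Chernoff's and Markov's inequalities, we can fix $Z$ so that:

- $|Z|\ge\varepsilon n/5$;
- every vertex of $L$ has at least $\varepsilon^{16}n/5$ neighbours in $Z$;
- all but at most $n/k^2$ vertices are typical.

The union bound for the second property uses $\varepsilon^{16}n\ge n^{0.9}$. Define
$$\gamma=\begin{cases}\varepsilon^2&\text{if }|U|\le\varepsilon^5n,\\ \varepsilon^6&\text{otherwise,}\end{cases}\qquad m=\Big\lceil\frac1{\varepsilon\gamma}\Big\rceil.$$
Thus $\varepsilon^{-3}\le m\le2\varepsilon^{-7}$.

Say that $x$ *escapes* a set $Y$ if it has at least $s$ neighbours outside $Y\cup Z$. Let $Y_0$ be a smallest set that fewer than $\gamma n$ vertices escape, and put $T=|Y_0|$. By minimality, $Y_0\cap Z=\emptyset$. The minimality will also keep the rotations from getting stuck, while $Y_0$ itself will supply the remaining vertices of $A$.

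Call $x$ *trapped* if it is typical and does not escape $Y_0$. All but $2\gamma n$ vertices are trapped. Each trapped $x$ satisfies $|N^+(x)\setminus Y_0|\le2s$, and so has at least $k+2s$ neighbours in $Y_0$. In particular $T>k$.

We claim that
$$mk_2=O(\varepsilon^2T).\tag{5}$$
If $|U|\le\varepsilon^5n$, this follows from $k_2=O(\varepsilon^5k)$ and $m=O(\varepsilon^{-3})$. Otherwise $U$ contains at least $\varepsilon^5n/2$ trapped vertices, each with at least $s$ elements of its list in $Y_0$. By (4), $T\beta n\ge s\varepsilon^5n/2$. Hence $T\ge\varepsilon^{-9}k/2$, and (5) follows again.

Set
$$\tau=\big\lfloor\min(\varepsilon T/50,\ \varepsilon^7n)\big\rfloor,\qquad z=\lceil\varepsilon^{-2}n/\tau\rceil.$$
From $k<T\le n$, $k<\varepsilon^{21}n$ and (5), we get
$$\tau=\Omega(\varepsilon k),\qquad\tau=\Omega(\varepsilon^7T),\qquad mk_2=O(\varepsilon\tau).\tag{6}$$
Consequently
$$z=O(\varepsilon^{-3}n/k),\qquad z=O(\varepsilon^{-9}n/T),\qquad zk_2=O(\varepsilon^2n).\tag{7}$$

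We now choose greedily a set $A_2\subseteq Y_0\setminus A_1$ of size $k_2$. For each $v\in A_2$ we also choose a set $Z_v\subseteq Z\setminus A_1$ of $2z$ neighbours of $v$, with these sets pairwise disjoint.

At any stage, by (7), at least $\varepsilon n/6$ trapped vertices of $Z\setminus A_1$ are unused. Each has at least $2s$ neighbours in $Y_0$ that are neither in $A_1$ nor already chosen. So some available vertex of $Y_0$ has at least $s\varepsilon n/(3T)\ge2z$ unused neighbours in $Z\setminus A_1$, and the choice can continue.

Put $A=A_1\cup A_2$. This set depends only on $H$ and $k$, and it is disjoint from every $Z_v$.

### Step 3. The first exposure

Call the vertices of $F_0$ *positions*. In each path of $F_0$, group the interior positions into disjoint adjacent *pairs*, leaving at most one over. Reveal $\pi$ on all unpaired positions, including the ends, and let $Q$ be their image. Then $Q$ is a uniform subset of $V\setminus A$ of some fixed size at most $3k$. Put $W=V\setminus(A\cup Q)$.

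The revealed information determines the edges added in the extension $\Phi$ of Lemma 6. Call $x$ *good* if it is typical and $|N^+(x)\cap Q|\le s$. A good vertex has at least $2s$ neighbours in $W\setminus Z$.

With probability $1-O(\varepsilon)$, all of the following hold.

- **(E1)** $\Phi$ has at most $q:=\varepsilon^{20}k$ stubs in $A_1\cup(X\setminus A)$.
- **(E2)** Every vertex of $Q$ is good, and at least $n/2$ vertices are good.
- **(E3)** No vertex lies in the lists of more than $5\beta k$ vertices of $Q\cap U$.
- **(E4)** $|Z_v\cap W|\ge z$ for every $v\in A_2$.

Property (E1) follows from Lemma 6 and Markov's inequality, since $\rho=O(\varepsilon^{21})$. Property (E4) follows from the hypergeometric Chernoff bound, since $z\ge\varepsilon^{-2}=k^{1/100}$. Each typical vertex is good with probability $1-e^{-\Omega(s)}$, which gives the second part of (E2).

For the remaining claims, consider the vertex $x$ in a given unpaired position. It is atypical with probability $O(k^{-2})$. Conditional on $x$, the variable $|N^+(x)\cap Q|$ is hypergeometric with mean $O(k^2/n)=o(s)$. If $x\in U$, then for each of the at most $2k$ vertices $y\in R(x)$, the number of other vertices of $Q\cap U$ with $y$ in their list is hypergeometric with mean at most $4\beta k$. Chernoff's bound and a union bound over the at most $3k$ positions give (E2) and (E3).

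Fix an outcome satisfying (E1)–(E4). We derive three properties.

**(P1)** *For every set $Y$ with $|Y|\le5\tau$, at least $\gamma n$ vertices have at least $s$ neighbours in $W\setminus(Y\cup Z)$.*

If $T>5k$, then $|Y\cup A\cup Q|<T$, and the claim follows from the minimality of $Y_0$. If $T\le5k$, then $|Y|\le s$, and every good vertex qualifies.

**(P2)** *Each stub of $\Phi$ outside $A$ can be given a* starting set *of $m$ neighbours of its vertex, contained in $W\setminus Z$. These sets are pairwise disjoint and have total size at most $\tau$.*

We check Hall's condition for a nonempty set $I$ of such stubs. They all lie on vertices of $Q$, which are good. If $m|I|\le2s$, one of these vertices already has $m|I|$ neighbours in $W\setminus Z$.

Otherwise $|I|>\varepsilon^8k\ge2q$. By (E1), at least $|I|/4$ vertices of $Q\cap U$ carry stubs of $I$. Each has at least $2s$ elements of its list outside $Z$. By (E3), and since $|V\setminus W|\le4k$, these lists contain at least
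$$\frac{|I|}4\cdot\frac{2s}{5\beta k}-4k\ \ge\ \Big(\frac{\varepsilon^{-14}}{10}-4\varepsilon^{-8}\Big)|I|\ \ge\ m|I|$$
vertices of $W\setminus Z$. So the starting sets exist.

There are as many stubs outside $A$ as inside, hence at most $2k_2+q$. By (6), the starting sets have total size $O(\varepsilon\tau)$.

**(P3)** *Each vertex of $A$ carrying a stub can be given a* target set *of $z$ of its neighbours, contained in $W\cap Z$. No vertex lies in more than two target sets.*

For $A_2$, property (E4) gives disjoint target sets. At most $q$ vertices of $A_1$ carry stubs, and each has at least $\varepsilon^{16}n/5-4k\ge\varepsilon^{16}n/6$ neighbours in $W\cap Z$. Since $qz=O(\varepsilon^{17}n)$ by (7), we can greedily give these vertices disjoint target sets as well.

### Step 4. Rotations

A vertex of $W$ is *hidden* until its position is revealed. We reveal one pair at a time. Given everything revealed so far, the hidden vertices occupy the remaining positions uniformly at random.

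All forests below are spanning linear forests of $H\cup F$. They contain the edge of every unrevealed pair, and their edges outside $F$ join vertices that are not hidden. Viewed as graphs on $V(F_0)\cup A$, they are determined by the revealed information.

**Probes.** Let $\Psi$ be such a forest, with a marked stub at a vertex $x$ that is not hidden. Let $y$ be a hidden neighbour of $x$. To *probe* $y$ is to reveal first its position, and then the vertex $y'$ in the paired position.

The probe is *valid* unless $x,y,y'$ lie on one path of $\Psi$ in this order. After a valid probe, $\Psi'=\Psi+xy-yy'$ is again such a forest. It has the same stubs as $\Psi$, except that the marked stub has moved from $x$ to $y'$.

In every unrevealed pair, at least one of the two positions makes the probe valid. So, conditional on the past, a probe is valid with probability at least $1/2$. Conditional also on the position of $y$, the vertex $y'$ is uniform among the other hidden vertices.

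**Rounds.** We start from $\Phi$ and spend one round on each of its stubs outside $A$. A round begins with a forest that has $j$ components, $j$ stubs in $A$ and $j$ stubs outside $A$. Mark one of the latter.

During the round we keep a queue of hidden vertices. Each is stored together with a forest in which it is a neighbour of the vertex carrying the marked stub. Initially, the queue consists of the hidden vertices in the starting set of the marked stub. We repeat the following steps.

1. Probe a queued vertex $y$, using its stored forest. Remove $y$ from the queue, and also $y'$ if it is present. If the probe is invalid, go on to the next probe.
2. Call a vertex of $A$ *available* if it carries a stub, and either $j=1$ or it is not on the path of $\Psi'$ containing $y'$. If $y'$ lies in the target set of an available vertex $v$, end the round with the graph $\Psi'+y'v$.
3. Otherwise, add to the queue every hidden neighbour of $y'$ that lies outside $Z$, outside all starting sets and outside the queue. Store these vertices with $\Psi'$.

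A completed round with $j>1$ leaves a forest with $j-1$ components, in which all remaining stubs are at their original vertices. A completed round with $j=1$ gives a Hamilton cycle.

We abort if one of the following happens before the Hamilton cycle is found.

- **(a)** A total of $\tau$ probes has been made, over all rounds.
- **(b)** More than half of some target set has been revealed, or more than half of the starting set of some stub whose round has not begun.
- **(c)** The queue of an unfinished round is empty.

It remains to show that each of these causes an abort with probability $O(\varepsilon)$.

*Event (a).* Consider a probe in the round with $j$ components, and condition on a valid position for $y$. This determines the available vertices. There are at least $j/4$ of them, because the path with the marked stub contains at most one stub in $A$.

Since (b) has not occurred, their target sets contain at least $jz/16$ hidden vertices. None of these is $y$, because $y\notin Z$. Thus each probe ends the round with conditional probability at least $jz/(32n)$. The expected total number of probes is at most
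$$\sum_{j=1}^{2k}\frac{32n}{jz}=O(\varepsilon^2\tau\log k).$$
By Markov's inequality, (a) has probability $O(\varepsilon)$.

*Event (b).* Let $S$ be one of the at most $3k$ sets in question. While (b) applies to $S$, its vertices are never queued. So they can be revealed only in the role of $y'$. This happens at each probe with conditional probability at most $2|S|/n$, and there are at most $\tau\le\varepsilon^7n$ probes. By Chernoff's bound, half of $S$ is revealed with probability $e^{-\Omega(|S|)}$. Since $|S|\ge\varepsilon^{-2}$, a union bound suffices.

*Event (c).* Call a probe *productive* if it ends the round or adds at least $s$ vertices to the queue. Suppose that the queue has size at most $2\tau$ just before a probe. Let $Y$ be the union of the queue, the starting sets and the revealed vertices of $W$. Then $|Y|\le5\tau$.

By (P1), at least $\gamma n-4k-2\tau\ge\gamma n/2$ hidden vertices other than $y$ have at least $s$ neighbours in $W\setminus(Y\cup Z)$. The probe is productive if it is valid and $y'$ is one of them. This has conditional probability at least $\gamma/4$.

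The queue starts with at least $m/2$ vertices, and each probe removes at most two. Suppose it is empty after the $i$th probe of a round. Then $i\ge m/4$, and the queue never had more than $2\tau$ vertices during the round. Moreover, at most $2i/s\le\gamma i/8$ of the $i$ probes were productive. By Chernoff's bound, the probability that this happens in some round is at most
$$2k\sum_{i\ge m/4}e^{-\gamma i/32}=O\big(k\gamma^{-1}e^{-1/(128\varepsilon)}\big)=O(\varepsilon).$$

This completes the proofs of Proposition 5 and Theorem 1. ∎

## 6. The thresholds

By Theorem 1 and (1), we have the following criterion.

- If $\operatorname{pc}(G[n-k])>k$ whp, then minimum degree $k$ does not suffice.
- If $\operatorname{pc}(G[n-k'])\le k'$ whp for some $k'\to\infty$ with $k'+k'^{\,0.996}\le k\le n/2$, then minimum degree $k$ suffices.

We also use the fact that adding or deleting a vertex changes $\operatorname{pc}$ by at most one.

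### Proof of Theorem 4

Put $f(k)=k-\mathbb E\operatorname{pc}(G[n-k])$. Delete $t$ random vertices from a linear forest on $b\le n$ vertices. The expected number of edges destroyed is at most
$$(b-1)-\frac{(b-t)(b-t-1)}b=2t-\frac{t(t+1)}b.$$
So the expected number of components grows by at most $t-t^2/n$. Applying this to an optimal path cover gives $f(k+t)\ge f(k)+t^2/n$.

Hence $f(k)=\Omega(\eta^2n)$ for $k\ge k^*+\eta n/2$, and $-f(k)=\Omega(\eta^2n)$ for $k\le k^*-\eta n$. By the bounded differences inequality for random permutations, $\operatorname{pc}(G[n-k])$ is whp within $n^{2/3}$ of its mean. Now apply the criterion, or Dirac's theorem if $\delta(H)\ge n/2$. ∎

### Proofs of Theorem 2 and Theorem 3(a)

**The binomial limit.** Let $M_b$ be the largest number of edges in a subgraph of $G(n,\lambda/n)$ with maximum degree at most $b$. We use the theorem of Salez [15, Theorem 1 of the arXiv version]. For Poisson degrees and $b=1,2$, it gives
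$$1-2M_1/n\to\phi_1(\lambda),\qquad1-M_2/n\to\phi_2(\lambda)$$
in probability. The first limit is due to Karp and Sipser [10].

The expected number of cycles of each fixed length in $G(n,\lambda/n)$ is bounded. So whp every family of disjoint cycles has $o(n)$ members. Thus $\operatorname{pc}(G(n,\lambda/n))=n-M_2+o(n)$, and $\operatorname{pc}/n\to\phi_2(\lambda)$. The formulas show that $\phi_1$ and $\phi_2$ are continuous, with limit $1$ at $0$ and limit $0$ at infinity.

**The geometric limit.** Let $g_\mu(t)$ be the expected path cover number of the geometric graph of radius $1$ on a Poisson process of intensity $\mu$ in $[0,t]^d$. Tile a large cube with cubes of a fixed side, and cover the leftover points singly. This shows that $g_\mu(t)/t^d$ converges to its infimum as $t\to\infty$. The limit is continuous in $\mu$, because $|g_\mu(t)-g_{\mu'}(t)|\le|\mu-\mu'|t^d$.

Take $t=1/r$ and $\mu=\lambda/\theta_d$. Replacing the Poisson number of points by exactly $n$ changes the expectation by $O(\sqrt n)$, and the bounded differences inequality gives concentration. So $\psi_d$ exists and is continuous. Isolated vertices give $\psi_d(\lambda)\ge e^{-\lambda}$. A cube of side $1/\sqrt d$ spans a clique, which gives $\psi_d(\lambda)=O(1/\lambda)$.

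For $d=1$, the path cover number is one more than the number of gaps longer than $r$ between consecutive points. Hence
$$\mathbb E\operatorname{pc}(G^1(n,r))=1+(n-1)(1-r)^n,\tag{8}$$
and $\psi_1(\lambda)=e^{-\lambda/2}$.

**Conclusion.** All these limit functions are strictly decreasing. To see this, couple the graphs with parameters $\lambda<\lambda'$ in the usual way. In expectation, the larger graph has $\Omega(n)$ isolated edges that are absent from the smaller one. Each lowers the path cover number by one and raises the matching number by one.

In both models, $G[n-k]$ is the same model on $n-k$ vertices with parameter $\lambda(n-k)/n$. Let $\phi$ be $\phi_2$ or $\psi_d$, as appropriate. By monotonicity and continuity, if $k\sim\alpha n$, then
$$\operatorname{pc}(G[n-k])/n\to(1-\alpha)\,\phi((1-\alpha)\lambda)$$
in probability. The criterion now gives the stated thresholds.

For perfect matchings, use the second assertion of Theorem 1, and replace $\operatorname{pc}$ by the number of vertices missed by a maximum matching. ∎

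### Proof of Theorem 3(b) and (c)

We first bound the path cover number. The tessellation and tree-walk method comes from [1, 3, 13].

**Lemma 7.** *Fix $d\ge2$ and $\eta\in(0,1)$. If $\lambda=\theta_dnr^d$ is sufficiently large and $r$ is sufficiently small, then*
$$\mathbb E\operatorname{pc}(G^d(n,r))=O_{d,\eta}\Big(1+\sum_{j=0}^{d-1}n^{1-j/d}e^{-(1-\eta)\lambda/2^j}\Big).$$

*Proof.* All constants in this proof depend only on $d$ and $\eta$. Tile $[0,1]^d$ with equal cubic cells of side between $\xi r/2$ and $\xi r$, where $\xi$ is a small constant. Two cells are *close* if their union has diameter at most $r$. Connectivity of sets of cells refers to this relation. Each cell is close to at most $D=O(1)$ others. Call a cell *full* if it contains more than $D$ points.

Let $t$ be a constant such that $t$ cells have total volume at least $\theta_dr^d$. Let $K\ge t$ be a constant such that any connected set of at most $t^d+1$ cells of the infinite grid spans at most $K$ cells in each direction. Let $B(c)$ be the box of cells of the unit cube within $K$ steps of $c$ in every coordinate. Call a cell $c$ *bad* if one of the following holds:

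- (i) $B(c)$ contains at least $t$ cells that are not full;
- (ii) $c$ lies in a connected set $S$ of at most $t^d$ cells, and no full cell outside $S$ is close to a cell of $S$.

We claim that if there are $b$ bad cells, then $\operatorname{pc}\le2b+1$.

Suppose $c$ is not bad. A *slice* of $B(c)$ is obtained by fixing one coordinate, and it is full if all its cells are. Since (i) fails, there are full slices in every direction. Slices in different directions intersect. So all full slices of $B(c)$ lie in one component $\Gamma(c)$ of the set of full cells.

Since (ii) fails, we can grow a connected set from $c$ by adding $t^d$ full cells one at a time. These cells meet at least $t$ parallel slices of $B(c)$, one of which is full. Hence $c$ belongs to $\Gamma(c)$, or $c$ is not full and is close to a cell of $\Gamma(c)$.

Suppose $c$ and $c'$ share a facet and neither is bad. The box $B(c)\cap B(c')$ is at least $t$ cells wide in every direction. So a full slice of $B(c)$ meets a full slice of $B(c')$ in a different direction, and $\Gamma(c)=\Gamma(c')$. Order all the cells so that consecutive ones share a facet. This shows that there are at most $b+1$ different components $\Gamma(c)$.

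Take a spanning tree of each such component. Attach every remaining nonempty cell $c$ that is not bad to the tree of $\Gamma(c)$ as a leaf. Walk around each tree, taking one new point at each visit to a cell, and all its remaining points at the last visit. Full cells have enough points for this, so we get one path per tree. Each uncovered cell is bad or empty, and needs at most one more path. This proves the claim.

For bounded $i$ and large $\lambda$, Chernoff's bound shows that $i$ given cells of total volume $v\ge\theta_dr^d/2^{d+1}$ all fail to be full with probability at most $e^{-(1-\eta/2)nv}$. So (i) has probability $O(e^{-(1-\eta)\lambda})$.

Suppose $c$ is within $K$ cells of the boundary in exactly $j$ coordinates. There are $O(r^{j-d})=O(n^{1-j/d})$ such cells, so those with $j=d$ contribute $O(1)$. For $j<d$, fix one of the other coordinates, and fix one of the $O(1)$ possible sets $S$ in (ii).

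Consider a cell of $S$ that is highest in this coordinate. For small $\xi$, the strictly higher cells close to it have total volume at least $(1-\eta/2)2^{-j-1}\theta_dr^d$. The same holds below a lowest cell of $S$. In case (ii), none of these cells is full. Hence $c$ is bad with probability $O(e^{-(1-\eta)\lambda/2^j})$. Summing over $c$ proves the lemma. ∎

**Proof of (b).** By monotonicity, we may take $\lambda=(1\pm\eta)\lambda^*$ with $0<\eta<1$. Note that $\lambda^*\to\infty$ and $\lambda^*=O(\log n)$.

For $\lambda=(1+\eta)\lambda^*$, put $k'=\lfloor k/2\rfloor$. Apply Lemma 7 with $\eta/4$ in place of $\eta$, or (8) if $d=1$. This gives $\mathbb E\operatorname{pc}(G[n-k'])=o(k)$. Markov's inequality and the criterion prove the upper bound.

Now let $\lambda=(1-\eta)\lambda^*$ and $n'=n-k$. For $d=1$, the expected number of long gaps in $G[n']$ is $\omega(k)$. Their indicators are pairwise negatively correlated, since $(1-2r)^{n'}\le(1-r)^{2n'}$. By Chebyshev's inequality, $\operatorname{pc}(G[n'])>k$ whp.

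For $d\ge2$, let $j$ attain the maximum defining $\lambda^*$. Place $\Theta(r^{j-d})$ cubes of side $\xi r$ in $[0,1]^d$, touching the face $x_1=\dots=x_j=0$ and having disjoint $r$-neighbourhoods. For a small constant $\xi$, the $i$th neighbourhood has volume $v_i\le(1+\eta/2)2^{-j}\theta_dr^d$ within the unit cube.

Let $E_i$ be the event that the $i$th cube contains one of the $n'$ points and its neighbourhood contains no other. Then
$$\mathbb P(E_i)=n'(\xi r)^d(1-v_i)^{n'-1}\ge e^{-(1+\eta)\lambda/2^j}.$$
So the expected number of these events that occur is $\Omega(ke^{\eta^2\lambda^*/2^j}/\lambda^*)=\omega(k)$. For $i\ne i'$, the inequality $1-v_i-v_{i'}\le(1-v_i)(1-v_{i'})$ gives $\mathbb P(E_i\cap E_{i'})\le(1+o(1))\mathbb P(E_i)\mathbb P(E_{i'})$. By Chebyshev's inequality, $G[n']$ whp has more than $k$ isolated vertices. This proves the lower bound. ∎

**Proof of (c).** Passing to subsequences, it suffices to treat three cases, with a constant depending only on $d$.

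- Suppose $\alpha n$ is bounded. Then $nr^d\ge(C-o(1))\log n$. For large $C$, the graph $G$ is itself whp Hamiltonian (see [1, 13] and the introduction of [5]).
- Suppose $\alpha n\to\infty$ and $\alpha\to0$. Then (b) applies, and $\lambda^*\le2^d\log(1/\alpha)$.
- Suppose $\alpha\to\alpha_0\in(0,1/2]$. Lemma 7 and (8) give $\psi_d(\lambda)=O_d(e^{-\lambda/2})$. So by (a), the threshold for degree $\alpha_0n/2$ is $O_d(\log(1/\alpha_0))$. ∎

## References

1. J. Balogh, B. Bollobás, M. Krivelevich, T. Müller and M. Walters, Hamilton cycles in random geometric graphs, *Ann. Appl. Probab.* 21 (2011), 1053–1072.
2. T. Bohman, A. Frieze and R. Martin, How many random edges make a dense graph Hamiltonian?, *Random Structures Algorithms* 22 (2003), 33–42.
3. J. Díaz, D. Mitsche and X. Pérez, Sharp threshold for Hamiltonicity of random geometric graphs, *SIAM J. Discrete Math.* 21 (2007), 57–65.
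4. N. Draganić and P. Keevash, Pósa rotation through a random permutation, arXiv:2502.00489.
5. A. Espuny Díaz, Hamiltonicity of graphs perturbed by a random geometric graph, arXiv:2102.02321.
6. A. Espuny Díaz and A. Girão, Hamiltonicity of graphs perturbed by a random regular graph, *Random Structures Algorithms* (2023); arXiv:2101.06689.
7. A. Espuny Díaz and J. Hyde, Powers of Hamilton cycles in dense graphs perturbed by a random geometric graph, arXiv:2205.08971.
8. A. Espuny Díaz and R. V. Razafindravola, How many random edges make an almost-Dirac graph Hamiltonian?, *Electron. J. Combin.* 32(4) (2025), Paper 4.47.
9. M. Hahn-Klimroth, G. S. Maesaka, Y. Mogge, S. Mohr and O. Parczyk, Random perturbation of sparse graphs, *Electron. J. Combin.* 28(2) (2021), Paper 2.26.
10. R. M. Karp and M. Sipser, Maximum matchings in sparse random graphs, *Proc. 22nd FOCS* (1981), 364–375.
11. G. Ma and Z. Yan, Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs, arXiv:2605.29553.
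12. D. Mao, F. Yuan and W. Zhou, Pancyclicity of graphs perturbed by a random $F$-factor, arXiv:2606.02160.
13. T. Müller, X. Pérez-Giménez and N. Wormald, Disjoint Hamilton cycles in the random geometric graph, *J. Graph Theory* 68 (2011), 299–322.
14. L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.
15. J. Salez, Weighted enumeration of spanning subgraphs in locally tree-like graphs, *Random Structures Algorithms* (2013). Preprint version: The cavity method for counting spanning subgraphs subject to local constraints, arXiv:1103.3281.
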